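\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\set}[1]{\{ #1 \}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\Bl}[1]{\widetilde{#1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Eorb}{\mathcal{E}ll^T_{orb}}
\newcommand{\ET}{\mathcal{E}ll_T}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\loc}{\operatorname{loc}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rmk}{Remark}

\title[Elliptic Genera Beyond Log Terminal Singularities]{Equivariant Elliptic Genera Beyond\\ Log Terminal Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip = 14 pt
\parskip = 2 pt

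\begin{abstract}
We prove a McKay correspondence for the equivariant elliptic class of
$\Q$-Gorenstein varieties of any dimension with no strictly log canonical
points. We also prove the correspondence for arbitrary resolutions with
nonzero log discrepancies, under a condition on the weights of the torus
which cannot be dropped. For threefolds it suffices that the resolutions
carry an ample exceptional divisor.
\end{abstract}

\maketitle

\section{Introduction}

When a finite group $G$ acts on a variety $X$, one can attach invariants to
$X/G$ by means of the fixed loci of commuting pairs in $G$, or by means of a
resolution of $X/G$. A McKay correspondence says that the two methods give
the same answer. Batyrev \cite{B} proved this for the stringy Euler number,
and Borisov and Libgober \cite{BL2} for the elliptic genus. In \cite{W1},
Waelder used a torus action to define the elliptic genus of an open variety.
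He proved a change of variables formula for normal crossing divisors with
coefficients less than $1$, and deduced the equivariant McKay correspondence
for the ALE spaces which resolve $\C^2/G$. He extended these results to all
dimensions in \cite{W2}.

All of this work assumes that the singularities are log terminal. The
formulas themselves ask for less. They make sense on any resolution whose log
discrepancies are nonzero, and we call such a resolution \emph{admissible}.
The obstacle, already noticed in \cite{BL1}, is that a chain of blow-ups and
blow-downs between two admissible resolutions may pass through a divisor of
log discrepancy zero. Two questions arise, which Veys \cite[0.3]{V2}
formulated for the stringy invariants. Can the invariants be extended beyond
log terminal singularities? Do all admissible resolutions give the same value?

For normal surfaces with no strictly log canonical points, Veys \cite{V1}
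extended the stringy invariants, and Waelder \cite{W3} proved the McKay
correspondence for the elliptic genus. In higher dimensions Veys \cite{V2}
built stringy zeta functions from relative minimal models, and suggested that
his method might apply to the elliptic genus. We know of no McKay
correspondence for elliptic genera beyond the log terminal case in dimension
greater than two. This paper proves three.

The first holds for every pair $(X,D)$ with $D$ effective, $K_X+D$
$\Q$-Cartier, and no strictly log canonical points. Following Veys, we deform
the boundary of the log canonical model of $(X,D)$. This gives an equivariant
orbifold elliptic class which involves no choices, agrees with the usual class
in the log terminal case, and satisfies the McKay correspondence in every
dimension (Theorem \ref{Canonical}). The proof is a short reduction to
\cite{BL2}.

The other two concern admissible resolutions, which need not dominate the log
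canonical model, and they take most of our effort. Theorem \ref{Main} proves
the change of variables formula and the McKay correspondence for \emph{all}
admissible resolutions, in every dimension, provided that the torus acts on
$K_X+D$ with a nonzero weight at each point of a certain bad locus. When $D=0$
this is the locus where $X$ is not log canonical. As a result, $\C^2$ may be
replaced in the theorem of \cite{W1} by any isolated weighted homogeneous
$\Q$-Gorenstein singularity which is not strictly log canonical (Theorem
\ref{Cones}). Theorem \ref{Polarized} needs no torus. It says that an
admissible resolution with an ample exceptional divisor computes our class
outside a subset of codimension four. For threefolds this gives the McKay
correspondence for all such resolutions, and hence for all projective
admissible resolutions in the $\Q$-factorial case.

One would like the correspondence to hold for all admissible resolutions with
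no further hypothesis. This is false: it fails for a pair on the
three-dimensional quadric cone, where the weight vanishes. A second example
shows that the codimension four in Theorem \ref{Polarized} is optimal.

We proceed as follows. Section \ref{Class} contains the definitions and the
statement of Theorem \ref{Main}, and section \ref{Prelim} collects what we need
from the log terminal theory. Section \ref{LC} treats the log canonical model.
In section \ref{Rigid} we prove a rigidity theorem and deduce Theorem
\ref{Main}. In section \ref{MMP} we follow the elliptic class through the
minimal model program. Section \ref{ConeSec} applies these results to cones,
and section \ref{Stringy} uses the stringy Euler number to work out the two
examples. Two lemmas on finite covers are proved in the appendix.

\section{The Orbifold Elliptic Class of a Resolution}\label{Class}

Our varieties are complex, normal and quasi-projective. They carry an action
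of a torus $T=(\C^*)^r$, possibly trivial, and a commuting effective action of
a finite group $G$. We write $A^T(X)=\prod_kA^T_k(X)\otimes\C$ for the
completed equivariant Chow group \cite{EG1}.

A \emph{pair} $(X,D)$ consists of such a variety and an invariant
$\Q$-divisor $D$, not necessarily effective, with $K_X+D$ $\Q$-Cartier.
Multiples of $K_X+D$ carry their natural linearization. The pair is \emph{klt}
if all its log discrepancies are positive, and \emph{lc} if they are all
nonnegative. A point is \emph{strictly lc} if the pair is lc but not klt there.
We write $\psi:X\to\cl X=X/G$ for the quotient, and define $\cl D$ by
$K_X+D=\psi^*(K_{\cl X}+\cl D)$.

A \emph{resolution} of $(X,D)$ is a projective birational
$G\times T$-morphism $f:Y\to X$ with $Y$ smooth, subject to two conditions.
The exceptional divisors and the proper transforms of the components of $D$
form a simple normal crossing divisor $\sum E_i$. Any two $G$-translates of a
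component $E_i$ are equal or disjoint; this is a slightly stronger form of
$G$-normality. Write
$$f^*(K_X+D)=K_Y+D_Y,\qquad D_Y=\sum(1-a_i)E_i .$$
The resolution is \emph{admissible} if every $a_i$ is nonzero. A pair with an
admissible resolution has no strictly lc points, since near an lc point the
$a_i$ are nonnegative and therefore positive.

Put $\e(u)=e^{2\pi iu}$. Fix $\tau$ in the upper half plane and
$z\notin\Q+\Q\tau$. The Jacobi theta function $\theta(u)=\theta(u,\tau)$ has
simple zeros on $\Z+\Z\tau$ and no others, and
\begin{equation}\label{theta}
\theta(u+1)=-\theta(u),\qquad \theta(u-\tau)=-\e(u-\tau/2)\,\theta(u).
\end{equation}
Let $g,h\in G\times T$ be commuting elements of finite order, and let $Z$ be a
component of $Y^{g,h}$. If $x$ is an equivariant Chern root of a bundle on $Z$
on which $g$ and $h$ act by $\e(\alpha)$ and $\e(\beta)$, put
$$\Phi_a(x)=\frac{\theta(u-az)\,\theta(-z)}{\theta(u)\,\theta(-az)}\,\e(a\beta z),
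\qquad u=\frac{x}{2\pi i}+\alpha-\beta\tau .$$
By \eqref{theta} this depends only on $\alpha$ and $\beta$ modulo $\Z$. Define
\begin{equation}\label{sector}
\mathcal{S}^{g,h}=\sum_Z(i_Z)_*\bigg\{\prod_{TZ}x\,\Phi_1(x)\prod_{N_Z}\Phi_1(x)
\prod_{E_i\cap Z\neq\emptyset}\frac{\Phi_{a_i}(E_i)}{\Phi_1(E_i)}\bigg\},
\end{equation}
where $E_i$ also stands for the Chern root of $\mathcal{O}(E_i)|_Z$. The
\emph{equivariant orbifold elliptic class} of \cite{BL2,W1} is
$$\Eorb(Y,D_Y,G)=\frac1{|G|}\sum_{g,h\in G,\ gh=hg}\mathcal{S}^{g,h}\in A^T(Y).$$
For trivial $G$ we write $\ET(Y,D_Y)$. With this normalization the power of
$2\pi i\theta(-z)/\theta'(0)$ which appears in \cite{W1} is absent from our
formulas. When the fixed locus of $T$ is compact, integration by the
localization formula gives the genera $Ell^T_{orb}$ and $Ell_T$.

Let $D^{\le1}$ be obtained from $D$ by lowering to $1$ every coefficient which
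exceeds $1$. Let $\Sigma$ be the complement of the largest open set on which
$K_X+D^{\le1}$ is $\Q$-Cartier and $(X,D^{\le1})$ is lc. Thus $\Sigma$ is empty
if $(X,D)$ is klt, or if $X$ is smooth and $D$ has simple normal crossings. A
point has \emph{nonzero weight} for an equivariant $\Q$-line bundle $L$ if some
one-parameter subgroup of $T$ fixes the point and acts with nonzero weight on
the fiber of $L$.

\begin{thm}\label{Main}
Suppose that every point of $\Sigma$ has nonzero weight for $K_X+D$. Then
$f_*\Eorb(Y,D_Y,G)$ is the same for all admissible resolutions $f:Y\to X$.
For any such $f$ and any admissible resolution $p:V\to\cl X$ of
$(\cl X,\cl D)$,
\begin{equation}\label{McKay}
\psi_*f_*\Eorb(Y,D_Y,G)=p_*\ET(V,D_V).
\end{equation}
\end{thm}

The proof is given in section \ref{Rigid}.

\section{Preliminaries}\label{Prelim}

\subsection{The Log Terminal Case}
We rely on the following result of Borisov and Libgober \cite[\S3 and Theorem
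5.3]{BL2}, whose equivariant form is due to Waelder \cite{W2}.

\begin{thm}\label{klt}
If $(X,D)$ is klt, the class $\Eorb(X,D,G):=f_*\Eorb(Y,D_Y,G)$ does not depend
on the resolution, and $\psi_*\Eorb(X,D,G)=\ET(\cl X,\cl D)$.
\end{thm}

In \cite{BL2} the varieties are projective and $T$ is trivial. For open
varieties one compactifies the smooth models, puts the coefficient zero at
infinity, and restricts. To include $T$ one argues as in \cite[\S6]{DW}. Each
group $A^T_k(X)$ is a Chow group of the \emph{approximation}
$X\times^T(\C^{m+1}-0)^r$ for large $m$. This is a Zariski locally trivial
bundle over $(\Proj^m)^r$. Its elliptic class is the equivariant class of $X$
times the elliptic class of the base, which is invertible.

We will also use the fact that push-forward to the quotient by a finite group
is injective on invariant classes \cite[Example 1.7.6]{F}.

\subsection{Varying the Coefficients}\label{Vary}
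Let $(X,D(a))$ be a family of pairs whose coefficients are affine functions of
$a\in\Q^k$. Suppose that it is klt at the rational points of a nonempty open
subset of $\R^k$, and choose one resolution for the whole family. Its log
discrepancies $a_E(a)$ are affine functions, none identically zero. Formula
\eqref{sector} therefore extends $\Eorb(X,D(a),G)$ to a meromorphic function of
$a\in\C^k$. By this we mean that each graded component is a finite combination
of fixed cycles with meromorphic coefficients. The function is holomorphic at
every rational point where no $a_E$ vanishes.

A linear identity between such functions holds everywhere once it holds at the
rational points of an open subset of $\R^k$. In particular the function does
not depend on the resolution. We refer to this as \emph{continuation}.

\subsection{Twined Classes}
For $\gamma,\eta\in T$ of finite order, put
$$\E^{\gamma,\eta}(Y,D_Y,G)=\frac1{|G|}\sum_{g,h\in G,\ gh=hg}
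\mathcal{S}^{g\gamma,h\eta}.$$

\begin{lem}\label{Twined}
Theorem \ref{klt} holds for each of the classes $\E^{\gamma,\eta}$.
\end{lem}

\begin{proof}
Let $\Gamma\subset T$ be the subgroup of $m$-torsion points. It acts
faithfully on $\C^r$, so $G\times\Gamma$ acts effectively on $X\times\C^r$.
Let $T$ act on the first factor, and let a second copy of $T$, with parameters
$t_1,\dots,t_r$, act on the second. The orbifold class of $Y\times\C^r$ for
the group $G\times\Gamma$ is
$$\frac1{|\Gamma|}\sum_{\gamma,\eta\in\Gamma}\E^{\gamma,\eta}(Y,D_Y,G)
\prod_{j=1}^r 2\pi it_j\,
\frac{\theta(t_j+\alpha_j-\beta_j\tau-z)}{\theta(t_j+\alpha_j-\beta_j\tau)}\,\e(\beta_jz),$$
where $\gamma_j=\e(\alpha_j)$ and $\eta_j=\e(\beta_j)$. In each variable the
$m^2$ theta quotients have disjoint sets of poles, so these products are
linearly independent power series. Theorem \ref{klt} for $X\times\C^r$ thus
shows that each $f_*\E^{\gamma,\eta}$ is independent of $Y$.

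By the same theorem, the class of $X\times\C^r$ for $G\times\Gamma$ and the
class of $\cl X\times\C^r$ for $\Gamma$ have the same push-forward to
$(\cl X\times\C^r)/\Gamma$. Being $\Gamma$-invariant, they already agree on
$\cl X\times\C^r$. Comparing coefficients again gives the McKay correspondence
for each $(\gamma,\eta)$.
\end{proof}

\subsection{Localization}\label{Loc}
Let $T=\lambda\times T'$ with $\lambda\cong\C^*$. An identity in $A^T(X)$ can be
checked $\lambda$-equivariantly on the approximations for $T'$. When we
localize, we pass to such an approximation without changing notation. Tangent
bundles are then taken along the fibers, and the $T'$-equivariant Chern roots
become nilpotent.

Let $P=X^\lambda$. Then $A^\lambda(P)=A(P)[[t]]$, where the character of weight
$\mu$ has first Chern class $2\pi i\mu t$. The localization theorem \cite{EG2},
applied degree by degree, gives a map
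$$\loc:A^\lambda(X)\to A(P)((t))$$
which is left inverse to push-forward from $P$ and commutes with proper
push-forward. On a smooth variety it is restriction to the fixed locus followed
by division by the Euler class of the normal bundle.

\section{The McKay Correspondence for Log Canonical Models}\label{LC}

In this section $D$ is effective and $(X,D)$ has no strictly lc points. By
Odaka and Xu \cite{OX}, and by Fujino and Hashizume \cite{FH} when coefficients
exceed $1$, there is a unique projective birational morphism
$\pi:X^{lc}\to X$ with the following property. If $B$ is the proper transform
of $D^{\le1}$ plus the reduced exceptional divisor, then $(X^{lc},B)$ is lc and
$K_{X^{lc}}+B$ is $\pi$-ample. This \emph{log canonical model} can be computed
from an equivariant log resolution, so $G\times T$ acts on it. Put
$$N=\pi^*(K_X+D)-(K_{X^{lc}}+B).$$

\begin{lem}\label{Perturb}
The pair $(X^{lc},B+sN)$ is klt for every rational $s<0$.
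\end{lem}

\begin{proof}
The divisor $-N$ is $\pi$-ample and $\pi_*N\ge0$. By the negativity lemma
\cite[3.39]{KM}, $N$ is effective and its support is a union of fibers. Away
from this support $\pi$ is an isomorphism, and there $(X,D)$ is lc, hence klt.
So every divisor $E$ of log discrepancy zero for $(X^{lc},B)$ has
$\ord_EN>0$. Adding $sN$ increases the log discrepancy of any divisor $E$ by
$|s|\ord_EN$.
\end{proof}

By section \ref{Vary} we obtain a meromorphic function of $s$,
$$\Eorb(X,D,G;s)=\pi_*\Eorb(X^{lc},B+sN,G).$$
It is an elliptic analogue of the stringy zeta function of \cite{V2}. The value
$s=1$ corresponds to the pull-back of $(X,D)$. We define $\Eorb(X,D,G)$ to be
the constant term of the Laurent expansion at $s=1$. If $(X,D)$ is klt, then
$X^{lc}=X$ and $N=0$, and we recover the class of Theorem \ref{klt}.

\begin{thm}\label{Canonical}
Let $D$ be effective, and suppose that $(X,D)$ has no strictly lc points. Then
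the same is true of $(\cl X,\cl D)$, and
$$\psi_*\Eorb(X,D,G;s)=\ET(\cl X,\cl D;s).$$
In particular $\psi_*\Eorb(X,D,G)=\ET(\cl X,\cl D)$. Moreover
$\Eorb(X,D,G)=f_*\Eorb(Y,D_Y,G)$ for every admissible resolution which factors
through $X^{lc}$.
\end{thm}

\begin{proof}
If a prime divisor has coefficient $\delta$ and ramification index $m$, the
coefficient $\cl\delta$ of its image satisfies $1-\cl\delta=(1-\delta)/m$. So
$\cl D$ is effective, and $\cl\delta\ge1$ exactly when $\delta\ge1$. The
conditions lc and klt pass in both directions through a finite quotient
\cite[5.20]{KM}. This proves the first assertion.

Let $(X^{lc}/G,\cl B)$ be the quotient of $(X^{lc},B)$. By the same formula,
$\cl B$ is the proper transform of $\cl D^{\le1}$ plus the reduced exceptional
divisor. The quotient is lc and its log canonical divisor is ample over
$\cl X$. Hence it is the log canonical model of $(\cl X,\cl D)$, and its
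divisor $\cl N$ pulls back to $N$. For $s<0$ the identity is Theorem \ref{klt}
for $(X^{lc},B+sN)$. It follows for all $s$ by continuation.

A resolution which factors through $X^{lc}$ resolves the whole family $B+sN$.
If it is admissible, then \eqref{sector} is holomorphic at $s=1$, which gives
the last assertion.
\end{proof}

\section{A Rigidity Theorem for Open Varieties}\label{Rigid}

The next theorem is a relative version of the vanishing theorems of Krichever
\cite{Kr} and Hattori \cite{H} for compact spaces. The idea that rigidity
should control the elliptic genus beyond the log terminal case is due to
Waelder, who applied it to toric surfaces in \cite{W3}.

\begin{thm}\label{Rigidity}
Let $L$ be an equivariant $\Q$-line bundle on a $T$-variety $X$. For $j=1,2$,
let $(Y_j,D_j)$ be a pair for the group $G_j\times T$ which is its own
admissible resolution. Let $f_j:Y_j\to X$ be a proper $T$-morphism with
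$K_{Y_j}+D_j=f_j^*L$ equivariantly. Put
$$\delta^{\gamma,\eta}=f_{1*}\E^{\gamma,\eta}(Y_1,D_1,G_1)-
f_{2*}\E^{\gamma,\eta}(Y_2,D_2,G_2).$$
Suppose that all the $\delta^{\gamma,\eta}$ vanish on an invariant open set
$U$, and that every point of $X-U$ has nonzero weight for $L$. Then they all
vanish on $X$.
\end{thm}

\begin{proof}
By noetherian induction it suffices to enlarge $U$ when $U\ne X$. After
removing from $X$ all but one of the components of $X-U$, we may assume that
$X-U$ is irreducible. The stabilizer of a general point of $X-U$ fixes all of
$X-U$. So there is a subtorus $\lambda\cong\C^*$ and a connected component
$P_0$ of $X^\lambda$ which contains $X-U$, such that $\lambda$ acts on
$L^{-1}|_{P_0}$ with a weight $k\neq0$.

By excision, $\delta^{\gamma,\eta}$ is the push-forward of a class
$F^{\gamma,\eta}(t)\in A(P_0)[[t]]$. This class is the $P_0$-component of
$\loc\delta^{\gamma,\eta}$. Localizing \eqref{sector} expresses it as a finite
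linear combination of push-forwards of the classes
\begin{equation}\label{local}
\prod_{TQ}x\,\Phi_1(x)\prod_{N_Q}\Phi_1(x)
\prod_{E_i\cap Q\ne\emptyset}\frac{\Phi_{a_i}(E_i)}{\Phi_1(E_i)} .
\end{equation}
Here $Q\subset Y_j$ runs over the components above $P_0$ of the common fixed
locus of $g\gamma$, $h\eta$ and $\lambda$, and $N_Q$ is the normal bundle in
$Y_j$. Each Chern root is a nilpotent class plus $2\pi i\mu t$, where $\mu$ is
its weight. Hence $F^{\gamma,\eta}$ is the expansion at $0$ of a meromorphic
function on $\C$, with values in a finite-dimensional subspace of $A(P_0)$.

If $\mathcal{O}(E_i)|_Q$ has weight $\mu_i\neq0$, then $Q\subset E_i$. The
direct sum of these line bundles is a quotient of $N_Q$, so their denominators
$\Phi_1(E_i)$ cancel in \eqref{local}. The only denominators left which
involve $t$ have the form $\theta(u)$. Therefore all the poles of
$F^{\gamma,\eta}$ lie in $\Q+\Q\tau$.

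Let $\alpha,\beta\in\Q$, and put $\gamma'=\gamma\lambda(\e(\alpha))$ and
$\eta'=\eta\lambda(\e(\beta))$. Passing from $(\gamma,\eta)$ to
$(\gamma',\eta')$ does not change the varieties $Q$. In a factor $\Phi_a(x)$
of weight $\mu$, it adds $\mu(\alpha-\beta\tau)$ to $u$ and multiplies the
exponential by $\e(a\mu\beta z)$. The sum
$\sum_{N_Q}\mu+\sum_i(a_i-1)\mu_i$ is the weight of $-(K_{Y_j}+D_j)$ along $Q$,
which is $k$. Thus
\begin{equation}\label{shift}
F^{\gamma',\eta'}(t)=\e(k\beta z)\,F^{\gamma,\eta}(t+\alpha-\beta\tau).
\end{equation}

The left side of \eqref{shift} has no pole at $t=0$. Since $\alpha$ and
$\beta$ are arbitrary, $F=F^{\gamma,\eta}$ is entire. Taking them to be
integers gives
$$F(t+1)=F(t),\qquad F(t)=\e(kz)F(t-\tau).$$
The Fourier coefficients of $F$ therefore satisfy $c_m=\e(kz-m\tau)c_m$. As $k$
is a nonzero rational number, $kz\notin\Z+\Z\tau$, and every $c_m$ vanishes.
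So $\delta^{\gamma,\eta}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
On $U=X-\Sigma$ the divisor $N=D-D^{\le1}$ is effective and $\Q$-Cartier, and
$(U,D^{\le1})$ is lc. There are no strictly lc points, so this pair is klt away
from $N$. Hence $(U,D^{\le1}+sN)$ is klt for $s<0$.

Over $U$, any admissible resolution $Y$ resolves this whole family. Over $U/G$,
the variety $V$ resolves the quotient family, because the components of $N$ map
to components of $\cl D$ with coefficient greater than $1$. The twined classes
of $Y$ and $V$ are holomorphic at $s=1$. By Lemma \ref{Twined} and
continuation, both assertions of the theorem hold over $U$ and $U/G$ for all
the twined classes.

Now apply Theorem \ref{Rigidity}, first to two resolutions over $X$, and then
to $Y$ and $V$ over $\cl X$. In the second case the points of $\psi(\Sigma)$
have nonzero weight for $K_{\cl X}+\cl D$, since this divisor pulls back to
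$K_X+D$.
\end{proof}

\begin{rmk}\rm
When $X$ is smooth and $D$ has simple normal crossings, $\Sigma$ is empty and
only continuation is used. In this case the condition $\delta_i<1$ imposed in
\cite{W1} on the coefficients may be replaced by the condition that no
coefficient on any of the models equals $1$.
\end{rmk}

\section{Change of Variables along the Minimal Model Program}\label{MMP}

\subsection{Polarized Resolutions}
Suppose that each coefficient of $D$ is either greater than $1$ or
\emph{standard}, that is, of the form $1-1/m$ with $m$ a positive integer. This
includes $D=0$, and it is inherited by $\cl D$. For a resolution $f:Y\to X$,
let $S$ be the sum of the exceptional divisors and of the proper transforms of
the components of $D$ with coefficient greater than $1$. We call $f$
\emph{polarized} if $-A$ is $f$-ample for some effective divisor $A$ supported
on $S$. A resolution obtained by blowing up subschemes of codimension at least
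two is polarized. If $X$ is $\Q$-factorial, then every resolution is polarized
\cite[2.62]{KM}.

\begin{thm}\label{Polarized}
For $D$ as above, let $f:Y\to X$ be a polarized admissible resolution. Then
$$f_*\Eorb(Y,D_Y,G)=\Eorb(X,D,G)$$
on the complement of an invariant closed subset of codimension at least four.
\end{thm}

Together with Theorem \ref{Canonical}, this gives:

\begin{cor}
If $\dim X\le3$ and $D$ is as above, then $f_*\Eorb(Y,D_Y,G)$ is the same for
all polarized admissible resolutions, and \eqref{McKay} holds whenever $Y$ and
$V$ are polarized and admissible. If $X$ is also $\Q$-factorial, both
statements hold for all admissible resolutions.
\end{cor}

\subsection{Poles on the Intermediate Models}
We will join $Y/G$ to the log canonical model of $\cl X$ by a minimal model
program. The pairs which occur have the form $(M,\Delta+\sum_{i=1}^kS_i)$, with
distinct prime divisors $S_i$ which are not components of $\Delta$, and satisfy:
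\begin{itemize}
\item[$(*)$] $M$ is $\Q$-factorial, the pair is lc, $\Delta$ has standard
coefficients, and every lc center of codimension $c$ lies on at least $c$ of
the $S_i$.
\end{itemize}
This is a form of the quotient-dlt condition of \cite{dFKX}. The divisor
$$D(a)=\Delta+\sum(1-a_i)S_i$$
defines a klt pair when all the $a_i$ are positive. So
$\E_M(a)=\ET(M,D(a))$ is a meromorphic function of $a\in\C^k$.

Fix $a^0\in\Q^k$ with no zero coordinate. For $p\in\Q_{>0}^k$, let $c_M(p)$ be
the constant term at $\sigma=0$ of $\E_M(a^0+\sigma(p-a^0))$. This makes sense
because the line meets the klt region. The function $\E_M$ may have poles
through $a^0$. The point of the next lemma is that each of them involves only
one variable.

\begin{lem}\label{Split}
There is an invariant open set $M^\circ\subset M$, with complement of
codimension at least four, on which $c_M(p)$ does not depend on $p$.
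\end{lem}

\begin{proof}
Replace $M$ by the open set $M^\circ$ of Lemma \ref{LocalCover}, and then by an
approximation, so that $T$ plays no further role. Let
$C=\bigcup_{i\ne j}S_i\cap S_j$. Lemma \ref{GlobalCover} provides a Galois cover
of $M$ and a resolution $W$ of the pulled back family, with the following
property. Every boundary component of $W$ which meets the preimage of $C$ has
log discrepancy equal to one of the $a_i$ or to a positive constant. By Theorem
\ref{klt} and continuation, $\E_M(a)$ is the push-forward of the orbifold class
of $W$.

Consider the summand of \eqref{sector} for a fixed component $Z\subset W$. If
$E$ meets $Z$ but does not contain it, then $\Phi_{a_E}(E)/\Phi_1(E)$ is $1$
plus a multiple of the class $E$. Expanding these factors, we write the summand
as a sum of terms indexed by sets $J$ of boundary components. Each $J$ includes
the components which contain $Z$. The term depends on $a$ only through the
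$a_E$ with $E\in J$, and it vanishes unless these components have a common
point $w$.

If $w$ lies over $C$, the term is holomorphic at $a^0$. Otherwise there is an
index $i$ such that the image of $w$ lies on no $S_j$ with $j\ne i$. Then
$\ord_ES_j=0$ for $E\in J$ and $j\ne i$, so the term is a meromorphic function
of $a_i$ alone. If $a^0_i>0$, the numbers $a_E$ are positive at $a^0$, and the
term is again holomorphic. If $a_i^0<0$, then $p_i-a^0_i\neq0$. In that case the
constant term along the line is the constant term of the Laurent expansion in
$a_i-a_i^0$. In every case the contribution is independent of $p$.
\end{proof}

\subsection{Proof of Theorem \ref{Polarized}}
Put $M_0=Y/G$, and let $S_1,\dots,S_k$ be the images of the components of $S$.
The pull-back of $(\cl X,\cl D)$ to $M_0$ has boundary
$D(a^0)=\Delta+\sum(1-a_i^0)S_i$, where $\Delta$ has standard coefficients and
no $a_i^0$ is zero. Put $B_0=\Delta+\sum S_i$. The pair $(M_0,B_0)$ is the
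quotient of a simple normal crossing pair with reduced boundary $S$. Its lc
centers are the images of the strata of $S$. Components of $S$ which meet lie in
different $G$-orbits, so $(*)$ holds.

By Theorem \ref{klt} and continuation, $\E_{M_0}(a)$ is the push-forward of an
orbifold class on $Y$. The log discrepancies there are positive constants or
positive multiples of the $a_i$. So $\E_{M_0}$ is holomorphic at $a^0$, and for
every $p$ the push-forward of $c_{M_0}(p)$ to $\cl X$ is
$\psi_*f_*\Eorb(Y,D_Y,G)$.

After averaging and perturbing $A$, we find $\alpha\in\Q_{>0}^k$ such that
$H=-\sum\alpha_iS_i$ is ample over $\cl X$. Run the $(K_{M_0}+B_0)$-minimal
model program over $\cl X$ with scaling of $H$:
$$M_0\dashrightarrow M_1\dashrightarrow\cdots\dashrightarrow M_n .$$
The steps exist by \cite{BCHM}, since a small perturbation of the pair is klt.
They are equivariant because $T$ is connected. The program terminates for the
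following reason. If it did not, the scaling numbers would be positive and tend
to zero, by \cite{BCHM}. By \cite[Corollary 3.7 and Theorem 4.1(iii)]{Bi} this
is impossible for an lc pair which has a weak log canonical model, and
$\cl X^{lc}$ is such a model.

Log discrepancies do not decrease in a step. They increase strictly unless the
step is an isomorphism at the generic point of the center \cite[3.38]{KM}. Hence
each $(M_j,B_j)$ satisfies $(*)$. We drop the coordinate $a_i$ when $S_i$ is
contracted. Now remove from $\cl X$ the images of the finitely many sets
$M_j-M_j^\circ$, which have codimension at least four. On what remains, the
push-forward $c_j$ of $c_{M_j}(p)$ is independent of $p$, by Lemma \ref{Split}.

We claim that $c_j=c_{j+1}$. Let $M_j\to Z_j\leftarrow M_{j+1}$ be the step, and
let $t_j>0$ be its scaling number, which is rational. Both
$$K_{M_j}+D(a^0)\qquad\text{and}\qquad K_{M_j}+D(t_j\alpha)=K_{M_j}+B_j+t_jH$$
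are trivial on the contracted ray. So for rational $a$ on the line through
$a^0$ and $t_j\alpha$, the pairs $(M_j,D(a))$ and $(M_{j+1},D(a))$ are
pull-backs of the same pair on $Z_j$. They are klt near $t_j\alpha$. By Theorem
\ref{klt} and continuation, their classes have the same push-forward along the
whole line. Taking $p=t_j\alpha$ proves the claim.

It remains to identify $c_n$. On a common resolution of $M_n$ and $\cl X^{lc}$,
let $R$ be the pull-back of $K_{M_n}+B_n$ minus the pull-back of
$K_{\cl X^{lc}}+\cl B$. Both pairs are lc. Their boundaries have coefficient
$1$ along the divisors exceptional over $\cl X$, and agree along all others. So
the push-forward of $-R$ to $\cl X^{lc}$ is effective. As $R$ is nef over
$\cl X^{lc}$, the negativity lemma gives $R\le0$. By symmetry $R=0$.

It follows that $(\cl X^{lc},\cl B+s\cl N)$ and $(M_n,D(sa^0))$ have the same
pull-back for $s=0$ and $s=1$, and hence for all $s$. By Lemma \ref{Perturb}
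the remaining coordinates of $a^0$ are negative. Taking $p=-a^0$ gives
$c_n=\ET(\cl X,\cl D)$. By Theorem \ref{Canonical} this is
$\psi_*\Eorb(X,D,G)$. Since $c_0=c_n$ and $\psi_*$ is injective on invariant
classes, the theorem follows. \qed

\section{Equivariant Indices of Cones}\label{ConeSec}

Let $X$ be affine of dimension at least two. Suppose that a subtorus
$\lambda\cong\C^*$ of $T$ contracts $X$ to a point $o$, so that the equivariant
genera of $X$ and $\cl X$ are defined.

\begin{thm}\label{Cones}
Let $D$ be effective. Suppose that $(X,D)$ is klt away from $o$, and that $o$ is
not strictly lc. Then
$$Ell^T_{orb}(X,D,G)=Ell_T(\cl X,\cl D),$$
and each side may be computed on any admissible resolution.
\end{thm}

\begin{proof}
The equality follows from Theorem \ref{Canonical}. For the last assertion it is
enough to treat $X$, since $\cl X$ satisfies the same hypotheses with the trivial
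group.

Let $\Bl X\to X$ be the weighted blow-up defined by $\lambda$. Its exceptional
divisor $E$ is irreducible and equals $\Bl X^\lambda$, and $-E$ is relatively
ample. The variety $\Bl X$ is covered by cyclic quotients of
$\set{\phi=1}\times\C$, where $\phi$ is homogeneous of positive degree, and
$\set{\phi=1}\times\C^*$ is \'etale over $X-o$. Hence $(\Bl X,\Bl D+E)$ is lc,
and $E$ is its only divisor of log discrepancy zero. Let $a_E$ be the log
discrepancy of $E$ for $(X,D)$. If $a_E>0$, then $(X,D)$ is klt and Theorem
\ref{klt} applies. The case $a_E=0$ is excluded by hypothesis. So let $a_E<0$.
Then $\Bl X=X^{lc}$, and the weight of $-(K_{\Bl X}+B+sN)$ along $E$ is $sk$,
where $k$ is a positive multiple of $a_E$.

Let $Y$ be an admissible resolution of $(X,D)$, and let $W$ resolve the family
$(\Bl X,B+sN)$. Let $\delta^{\gamma,\eta}(s)$ be the difference of their twined
classes on $X$. It vanishes on $X-o$ by Lemma \ref{Twined}. We claim that every
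$\delta^{\gamma,\eta}(s)$ vanishes at $s=1$. If not, let $\ell\le0$ be the
lowest order in $s-1$ which occurs in any of them. It exists because the pole
orders are bounded by the number of boundary components of $W$.

Every $\lambda$-fixed point of $W$ lies over $E$. So the contribution of $W$
satisfies \eqref{shift} with $sk$ in place of $k$. The contribution of $Y$ is
independent of $s$ and satisfies \eqref{shift} itself. It follows that the
coefficients of $(s-1)^\ell$ satisfy \eqref{shift}. They are supported at $o$,
so they vanish by the proof of Theorem \ref{Rigidity}. This contradiction proves
the claim, and with it the theorem.
\end{proof}

\begin{rmk}\rm
Let $X\subset\C^{n+1}$ be the cone over a smooth hypersurface of degree
$d\neq n+1$, and let $G$ be a finite linear group acting effectively on it. The
blow-up of the vertex is admissible, with log discrepancy $n+1-d$. For $n=2$,
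$d=1$ and $G\subset SU(2)$, Theorem \ref{Cones} is the theorem of \cite{W1} on
ALE spaces. The results of \cite{BL2,W2} cover $d\le n$, and those of \cite{W3}
concern $n=2$. Here $n$ and $d\ne n+1$ are arbitrary.
\end{rmk}

\section{Stringy Euler Numbers and Two Examples}\label{Stringy}

The examples are detected by Batyrev's stringy Euler number
$$e_{str}(Y,D_Y)=\sum_Je(E_J^o)\prod_{j\in J}\frac1{a_j},\qquad
E^o_J=\bigcap_{j\in J}E_j-\bigcup_{i\notin J}E_i .$$
If $Y^T$ is compact, this is the limit of $Ell_T(Y,D_Y)$ as $z\to0$; compare
\cite{W1}. To see this, fix general equivariant parameters, and substitute
$-2\pi iz\xi$ for each ordinary Chern root on a fixed component. A tangent
factor becomes $-2\pi iz(1+\xi+O(z))$, and a normal factor tends to $1$. The
factor of $E_i$ tends to $1/a_i$ if $E_i$ contains the component, and to
$(1+\xi/a_i)/(1+\xi)$ otherwise. The resulting integral is the part of
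$e_{str}$ carried by the component.

The same substitution shows that $Ell_T\cdot\prod a_i$ is holomorphic in $(a,z)$
near $z=0$. So the limit commutes with taking constant terms in $s$. If $G$ is
abelian, an isolated $T$-fixed point which is fixed by $G$ contributes
$|G|\prod 1/a_i$ to the limit of $Ell^T_{orb}$, the product being over the
divisors through the point.

\subsection{Failure of the Correspondence in Weight Zero}
Let $\C^*$ act on the coordinates $x_1,x_2,y_1,y_2$ with weights $1,1,-1,-1$.
The affine quotient $X$ is the quadric cone, and $Y=\set{x\ne0}/\C^*$ is a small
resolution. Let $G=\set{\pm1}^2$ change the signs of $x_1$ and $x_2$. Put
$$S=\set{x_1^2y_1+x_2^2y_2=0},\qquad F_i=\set{x_i=0},\qquad D=2S-F_1-F_2 .$$
Let $T=(\C^*)^3$ act by $x_i\mapsto t_ix_i$ and $y_i\mapsto t_0t_i^{-2}y_i$. The
form
$$\frac{x_1x_2\,dx_1\,dx_2\,dy_1\,dy_2}{(x_1^2y_1+x_2^2y_2)^2}$$
is invariant under $\C^*$ and $T$, and it induces a form on $X$ with divisor
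$-D$. So $K_X+D$ is $T$-equivariantly trivial. On $Y$ the divisors $S,F_1,F_2$
are smooth, invariant and transverse, with log discrepancies $-1,2,2$. Thus $Y$
is admissible. The set $\Sigma$ consists of the vertex alone, and the weight
there is zero.

The quotient $\cl X$ has coordinates $u_i=x_i^2$ and $y_i$, of weights
$2,2,-1,-1$. Its boundary is $\cl D=2\set{u_1y_1+u_2y_2=0}$. The variety
$V=\set{y\neq0}/\C^*$ is a small resolution on which this divisor is smooth, so
$V$ is admissible too.

Each of $Y$ and $V$ has two $T$-fixed points. Those of $Y$ are fixed by $G$, and
lie on $S$ and on one $F_i$. Those of $V$ lie on the boundary. Hence
$$\lim_{z\to0}Ell^T_{orb}(Y,D_Y,G)=2\cdot\frac{4}{(-1)\cdot2}=-4,\qquad
\lim_{z\to0}Ell_T(V,D_V)=-2 .$$
So \eqref{McKay} fails for general $z$, and the hypothesis of Theorem \ref{Main}
cannot be dropped. A related failure of birational invariance, for principal
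value integrals on compact varieties, was found by Veys \cite{V3}.

\subsection{Failure of Theorem \ref{Polarized} in Codimension Four}
Let $\C^*$ act on $x_0,x_1,x_2,y_1,y_2$ with weights $2,1,2,-1,-2$. The affine
quotient $X$ is a fourfold, with small modifications $M^-=\set{x\ne0}/\C^*$ and
$M^+=\set{y\ne0}/\C^*$. Put
$$S=\set{x_1x_2+x_0^2y_1=0},\qquad S'=\set{y_2=0},$$
and $D(a,b)=(1-a)S+(1-b)S'$. Let $G$ be trivial, and let $T$ be the diagonal
torus preserving $S$. The class of $K_X+D(a,b)$ has degree $2b-3a-1$ for the
given grading. We take $D=D(-\frac12,-\frac14)$, for which the degree is zero.

On the orbifold $M^-$ the divisor $S+S'$ has normal crossings in the orbifold
charts. The singular locus is the surface $\set{x_1=y_1=0}$, of transverse type
$A_1$. Blowing it up gives a resolution $Y$, whose exceptional divisor has log
discrepancy $(a+1)/2$. For our $D$ this equals $\frac14$, so $Y$ is admissible.
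It is polarized because $-S'$ is relatively ample on $M^-$. The three fixed
points of $M^-$ lie on $S\cap S'$ and have orders $2,1,2$, so
$$e_{str}(M^-,D(a,b))=\frac5{ab},\qquad e_{str}(Y,D_Y)=40 .$$

The hypersurface $x_1x_2+x_0^2y_1=0$ is normal and toric, so $(M^+,S+S')$ is lc
by inversion of adjunction. Its log canonical class has degree $-1$, and is
therefore relatively ample on $M^+$. Thus $M^+=X^{lc}$. Near $S'$ the pair is
the product of $(\C,0)$ with a quadric cone in $\C^3$. Blowing up the vertex of
that cone gives
$$e_{str}(M^+,D(a,b))=\frac{a+2}{a(2a+1)b}+R(a),$$
where $R(a)$ is the contribution of $M^+-S'$. On the line $2b=3a+1$ the pairs on
$M^-$ and $M^+$ are pulled back from $X$, and for $a>0$ they are klt. Their
stringy Euler numbers then agree \cite{B}, which forces $R(a)=6/(a(2a+1))$.
Hence
$$e_{str}(M^+,D(a,b))=\frac{a+6b+2}{ab(2a+1)} .$$
The family $B+sN$ is $D(-\frac s2,-\frac s4)$, and along it this function is
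$16/s^2$. So $Ell_T(X,D)$ tends to $16$ as $z\to0$, while $Ell_T(Y,D_Y)$ tends to
$40$.

\begin{rmk}\rm
This example compares a resolution with the class of section \ref{LC}. It does
not compare two resolutions. We have not decided whether two polarized
admissible resolutions give the same elliptic class in dimension four or more
when the hypothesis of Theorem \ref{Main} fails.
\end{rmk}

\section{Appendix}

Let $(M,\Delta+\sum S_i)$ satisfy $(*)$, and put $C=\bigcup_{i\neq j}S_i\cap S_j$.
Set $L_0=K_M+\Delta$ and $L_i=S_i$, and fix $m\ge2$ such that every $mL_i$ is
Cartier. On an open set $U$ where $mL_i=\dv\phi_i$, let $U'\to U$ be the
normalized cover obtained by adjoining $m$th roots of all the $\phi_i$. Up to
\'etale local isomorphism it does not depend on the $\phi_i$.

Its ramification index is $m_P$ along a component $P$ of $\Delta$ with coefficient
$1-1/m_P$, and is $1$ along every other divisor. So the pull-backs $S_i'$ of the
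$S_i$ are reduced Cartier divisors, and $(U',\sum S_i')$ is the pull-back of our
pair. Let $M^\circ$ be the complement of the set of points of $C$ above which
$U'$ is singular, or the $S_i'$ fail to be smooth and transverse. This set is
open and $T$-invariant.

\begin{lem}\label{LocalCover}
The complement of $M^\circ$ has codimension at least four.
\end{lem}

\begin{proof}
The pair $(U',\sum S'_i)$ is lc, and it inherits the condition on lc centers in
$(*)$. The variety $U'$ is klt, hence Cohen--Macaulay. Let $\xi$ be a point of the
scheme $C'=S_1'\cap S_2'$ which has codimension at most three in $U'$.

Suppose first that the codimension is two. If $U'$ were singular at $\xi$, its
minimal resolution there would contain a divisor of log discrepancy at most $1$.
The Cartier divisor $S_1'+S_2'$ has order at least $2$ along it, which contradicts
log canonicity. So $U'$ is regular at $\xi$. Log canonicity then forces $S_1'$ and
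$S_2'$ to be smooth and transverse at $\xi$, with no third component through it.
In particular the Cohen--Macaulay scheme $C'$ is reduced, and its components are lc
centers of $(U',S_1'+S_2')$.

Now suppose that the codimension is three. Then $\xi$ is not the generic point of
an lc center of $(U',S_1'+S_2')$. This follows from $(*)$ if no other $S_i'$ contains
$\xi$, and from log canonicity if one does. Intersections of lc centers are unions
of lc centers, and minimal lc centers are normal \cite[1.5, 1.6]{K}. Hence $C'$ is
normal at $\xi$, and so regular there. Since $S_1'$ and $S_2'$ are Cartier, $U'$ is
regular at $\xi$ and their equations are part of a system of parameters. By
adjunction $(C',\sum_{i\ge3}S_i'|_{C'})$ is lc at $\xi$. So at most one further
$S_i'$ passes through $\xi$, and it meets $C'$ transversally.
\end{proof}

The condition which defines $M^\circ$ is local, so it also holds on the
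approximations of $M^\circ$. The next lemma applies to these, and its cover is not
required to be $T$-equivariant. It is a version of Kawamata's covering trick;
compare \cite{GS}.

\begin{lem}\label{GlobalCover}
Suppose that $M=M^\circ$. Then there are a finite Galois cover $M'\to M$ and a
Galois-equivariant resolution $W\to M'$ of the pull-back of $(M,D(a))$ with the
following property. Every boundary component of $W$ which meets the preimage of $C$
has log discrepancy $m$ or one of the $a_i$.
\end{lem}

\begin{proof}
Choose a Cartier divisor $A$ such that every $m(L_i+A)$ is very ample. For each $i$
take $\dim M+1$ general members
$$H_{il}=m(L_i+A)+\dv\varphi_{il}.$$
Let $M'$ be the normalization of $M$ in the field generated by the $m$th roots of the
$\varphi_{il}$. It is Galois over $M$.

Near a given point write $A=\dv\mu$, so that $h_{il}=\varphi_{il}\phi_i\mu^m$ is an
equation of $H_{il}$. For each $i$, at least one $h_{il}$ is a unit at the point.
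Therefore $M'$ is obtained, \'etale locally, from $U'$ by adjoining $m$th roots of the
$h_{il}$. By Bertini's theorem, the divisors $\set{h_{il}=0}$ and $S_i'$ are smooth
and transverse on $U'$ near the preimage of $C$.

Denote the reduced preimages of $S_i$ and $H_{il}$ in $M'$ by $S_i''$ and $H_{il}''$.
They are Galois invariant. Near the preimage of $C$, the variety $M'$ is smooth and
these divisors are smooth and transverse. The pull-back of the pair has boundary
$$\sum(1-a_i)S_i''+(1-m)\sum H''_{il}.$$

Resolve $M'$ equivariantly. Then make the total boundary a simple normal crossing
divisor by equivariant blow-ups which avoid the locus where it is one already
\cite{BDMV}. Finally separate the components in each Galois orbit by blowing up their
intersections, the deepest ones first. None of these centers meets the preimage of
$C$, so the resulting variety $W$ has the required property.
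\end{proof}

\end{document}
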